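\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Any Quantum State of a Neutrino Detector Gives the Standard
Oscillation Formula Averaged over $L/E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The standard oscillation formula is usually justified by assuming that the
detector is stationary or that its nucleons are localized. Neither assumption
is needed for a macroscopic source of small emitters. For a detector in any
quantum state and any state of motion, the count is the standard probability
averaged over a positive distribution of $L/E$, up to an explicit error. The
distribution is independent of the neutrino masses and mixing. The proof rests
on a covariant shift of the charged lepton momentum, which cancels the neutrino
mass in the momentum transfer to the target.
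\end{abstract}

\maketitle

How much the quantum state of a detector matters in neutrino oscillations is
still under discussion. Lipkin~\cite{Lipkin,Lipkin2}, building on arguments of
Kayser~\cite{Kayser} and Stodolsky~\cite{Stodolsky}, answered the question for
a detector at rest whose density matrix is diagonal in energy. Only neutrino
components of equal energy then interfere. They do so fully at leading order in
$\delta p\,\delta x$, where $\delta p=\Delta m^2/2E$ and $\delta x$ is the
position spread of the absorbing nucleon. He left open a covariant treatment
that includes the quantum mechanics of the detector. His expansion also fails
when the stationary state of a nucleon fills a vessel as large as the
oscillation length.

Field-theoretical treatments with localized external
particles~\cite{GS,Beuthe,AK}, including covariant ones~\cite{Naumov}, recover
the standard formula approximately. Wave packet damping has repeatedly been
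found to imitate classical averaging~\cite{KNW,Ohlsson,AS,CLR,KS}. The closest
earlier work is that of Dobrev, Melnikov and Schwetz~\cite{DMS}, who obtain the
standard probability folded with general Wigner functions of the source and
target particles. Their target is a free particle whose momentum distribution
must vary little over $\delta p$, and their result is the leading term of an
expansion with no bound on the remainder. It has also been suggested that
detectors with long decoherence times obey a different oscillation
formula~\cite{Savvidou}.

This note removes the conditions on the state of the detector and bounds the
error. The target can be an interacting many-body system which is delocalized,
time dependent and moving relativistically. Its state selects the weights with
which different values of $L/E$ are sampled. All its other effects on the
oscillations lie within the error bound. What is required instead is that the
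source and the charged lepton acceptance be smooth.

The neutrinos propagate in vacuum and are absorbed at first order in the weak
interaction. Their masses $m_j$ are at most $m$. The source consists of
independent emitters of flavor $\alpha$ with space-time density $h(X)^2$. An
emitter at $X$ produces the left-handed waves
\[
U^*_{\alpha j}\int d^4p\,\delta(p^2-m_j^2)\,e^{-ip\cdot(x-X)}\,c(p).
\]
The spinor $c(p)$ is independent of $j$, because the two $V-A$ vertices remove
the mass term. It has no prescribed shape, and it takes values in the Hilbert
space of the other decay products.

The density matrix of the detector is arbitrary and is represented by a
purification $|\Omega\rangle$. Its weak current $J_\rho(x)$ is the exact
Heisenberg operator, including the coupling constant, switched on in a bounded
region of space-time. The outcome of any measurement on the final state of the
target is described by an operator $K$. The outgoing lepton of flavor $\beta$
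and mass $m_\beta$ is a plane wave of momentum $k$, accepted with probability
$f(k)^2$. Define
\begin{equation}
F_\rho(q)=\int d^4x\,e^{-iq\cdot x}KJ_\rho(x)|\Omega\rangle ,\qquad
G^\rho(p,k)=f(k)\,\bar u(k)\gamma^\rho c(p).
\end{equation}
The vector $F$ is a smooth function of $q$. The amplitude for a neutrino of
squared mass $M$ is
\begin{equation}\label{amp}
\Psi_M[h,G](X,k)=h(X)\int d^4p\,\delta(p^2-M)\,e^{ip\cdot X}\,
G^\rho(p,k)F_\rho(p-k),
\end{equation}
abbreviated to $\Psi_M$. The expected count is
\begin{equation}\label{count}
N_\beta=\Big\|\sum_jA_j\Psi_{m_j^2}\Big\|^2,\qquad
A_j=U_{\beta j}U^*_{\alpha j}.
\end{equation}
The norm sums over spins and final states, and integrates over $d^4X$ and
$d\tilde k=d^3k/[2k^0(2\pi)^3]$. The count without oscillations is
$N_0=\|\Psi_0\|^2$. The standard probability at $\xi=L/2E$ is
${\cal P}_{\alpha\beta}(\xi)=|\sum_jA_je^{-im_j^2\xi}|^2$.

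Three assumptions are made. In them $|\cdot|$ is the Euclidean norm in the
laboratory, and $z$ and $Z$ are the components of $x$ and $X$ along the beam.

(a) \emph{Smooth emission and acceptance.} $G$ is smooth with compact support,
on which $p^0>0$ and $p_z\ge p_1>0$. It is extended off the lepton mass shell
in any smooth way. Its flux norm is
\begin{equation}
\tn{G}^2=\max_{0\le M\le m^2}\,(2\pi)^3\int d\tilde k\,dE\,d^2p_\perp\,
\frac{|G|^2}{4p_z^2}\bigg|_{p^2=M}.
\end{equation}
With $G_\lambda=(\partial/\partial p^\lambda+\partial/\partial k^\lambda)G$,
define two lengths by
\[
\ell^2=\sum_\lambda\tn{G_\lambda}^2/\tn{G}^2,\qquad
\ell'=\tn{\partial G/\partial p_z}/\tn{G}.
\]
They measure the size of an emitted packet and the sharpness of the acceptance.

(b) \emph{Macroscopic source.} The Fourier transform $\hat h(s)$ is smooth and
vanishes for $|s|>b$. A profile $H$ and a length $D$ are chosen so that
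$|h|\le H(Z)$ and $|\partial h|\le H(Z)/D$. Let ${\cal K}$ be the set of
$(P,k)$ with $|P-p|\le b$ for some $(p,k)$ in the support of $G$. On
${\cal K}$ we require
\[
\Gamma\equiv(P\cdot k)^2-m_\beta^2P^2>0 .
\]
Since $\Gamma/m_\beta^2$ is $|\vec P|^2$ in the lepton rest frame, this holds
for small $b$ whenever the neutrinos are faster than the accepted leptons. Put
\begin{equation}\label{v}
v=\frac{(P\cdot k)\,k-m_\beta^2P}{2\Gamma},\qquad
\Lambda=\max_{\cal K}|v|,\qquad
\Lambda'=\max_{\cal K}\frac{|P\cdot k-m_\beta^2|}{4\Gamma}.
\end{equation}

(c) \emph{Bounded response.} For a weight $w(x)\ge0$ describing the region
occupied by the detector, and a constant $S$,
\begin{equation}\label{S}
\Big\|\int d^4x\,\phi^\rho(x)KJ_\rho(x)|\Omega\rangle\Big\|^2
\le S\int d^4x\,w(x)|\phi(x)|^2
\end{equation}
for all waves $\phi$ made of the momentum transfers $p-k$ allowed by $G$. Such
waves equal their convolution with a fixed rapidly decreasing function, so
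every detector has a finite $S$ if $w$ is positive with power-law tails.
Physically $S$ is the peak value of the structure function per unit volume.
Let $L^2$ be the mean of $(z-Z)^2$ with weight $w(x)H(Z)^2$, and let
\begin{equation}
N_*=S\,\tn{G}^2\int w\,d^4x\int H^2dZ .
\end{equation}
This is the count that the peak response would give with a source filling the
whole slab $H$.

The result is the following. \emph{Under (a)--(c) there is a positive measure
$\mu$ of total weight $N_0$, independent of the masses $m_j\le m$ and of $U$,
such that}
\begin{equation}\label{main}
\bigg|\sqrt{N_\beta}-\Big(\int{\cal P}_{\alpha\beta}(\xi)\,d\mu(\xi)\Big)^{1/2}
\bigg|\le\eta\sqrt{N_*},
\end{equation}
\begin{equation}\label{eta}
\eta=m^2\left[\Lambda\ell+\Lambda'
+\frac{\Lambda\,(L+\ell'+1/p_1)}{p_1D}\right].
\end{equation}
It holds for any number of neutrinos. No property of the state or dynamics of
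the detector appears in $\eta$. The measure $\mu$ is constructed below and
identified as the distribution of $L/2E$.

The physical reason is that the target feels only the momentum transfer
$q=p-k$. The neutrino can be made slightly heavier without changing $q$, by
giving it and the charged lepton the same small extra four-momentum. The target
then ends in exactly the same state, and a smooth source and acceptance hardly
notice the change. The amplitudes for different masses are therefore nearly
copies of one amplitude, displaced by $m_j^2$ along one coordinate. A Fourier
transform turns the displacement into the phase $e^{-im_j^2\xi}$, and
Parseval's identity turns the count into an average over $\xi$.

The rigorous argument starts with an exact covariant identity. Take the unitary
Fourier transform of (\ref{amp}) in $X$:
\begin{equation}\label{ampP}
\Psi_M(P,k)=\int d^4s\,\hat h(s)\,\delta\big((P-s)^2-M\big)\,
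G(P-s,k)\,F(P-k-s).
\end{equation}
This is smooth in $M,P,k$ and supported in ${\cal K}$. The vector (\ref{v})
satisfies $v\cdot k=0$ and $v\cdot P=1/2$. Hence the derivative
\[
V=v^\lambda\Big(\frac{\partial}{\partial P^\lambda}
+\frac{\partial}{\partial k^\lambda}\Big)
\]
keeps the lepton on its mass shell, raises $P^2$ at unit rate and leaves
$Q=P-k$ fixed. In particular it annihilates $F$ in (\ref{ampP}), whatever the
detector may be. On the delta function it acts as
$-(1-2v\cdot s)\,\partial_M$. Since $s_\lambda\hat h$ is the transform of
$-i\partial_\lambda h$,
\begin{equation}\label{id0}
(\partial_M+V)\Psi_M=-2i\,v^\lambda\,\partial_M\Psi_M[\partial_\lambda h,G]
+v^\lambda\,\Psi_M[h,G_\lambda].
\end{equation}

Next we make $V$ the generator of a unitary group. In the variables $(Q,k)$ the
measure is $d^4Q\,d\tilde k$, and
\[
v=\frac{n}{2\Gamma},\qquad n=(Q\cdot k)\,k-m_\beta^2Q,\qquad
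\Gamma=(Q\cdot k)^2-m_\beta^2Q^2 .
\]
On the lepton mass shell the divergence of $n$ is
$(g^{\lambda\rho}-k^\lambda k^\rho/m_\beta^2)\,
\partial n_\lambda/\partial k^\rho=3\,Q\cdot k$. Also
$n\cdot\partial\Gamma/\partial k=2\Gamma\,Q\cdot k$. Therefore
${\rm div}\,V=Q\cdot k/2\Gamma$. Multiply $V$ by a smooth function which equals
one near ${\cal K}$ and has compact support in $\Gamma>0$. The resulting flow
exists for all times $\tau$. Composition with this flow, multiplied by the
square root of its Jacobian, is a unitary group. By Stone's theorem it equals
$e^{i\tau\Xi}$ with $\Xi$ self-adjoint. On smooth functions supported in
${\cal K}$ we have $i\Xi=V+Q\cdot k/4\Gamma$. Thus (\ref{id0}) becomes
$(\partial_M+i\Xi)\Psi_M=R_M$, where
\begin{equation}\label{R}
R_M=-2i\,v^\lambda\,\partial_M\Psi_M[\partial_\lambda h,G]
+v^\lambda\,\Psi_M[h,G_\lambda]+\frac{Q\cdot k}{4\Gamma}\,\Psi_M .
\end{equation}
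Integrating $\partial_M(e^{iM\Xi}\Psi_M)=e^{iM\Xi}R_M$ gives
\begin{equation}\label{duh}
\big\|\Psi_M-e^{-iM\Xi}\Psi_0\big\|\le\int_0^M\|R_{M'}\|\,dM' .
\end{equation}

Define $\mu$ as the spectral measure of $\Xi$ in the vector $\Psi_0$. It is
positive, has total weight $N_0$, and involves neither the $m_j$ nor $U$. The
spectral theorem gives
\[
\Big\|\sum_jA_je^{-im_j^2\Xi}\Psi_0\Big\|^2=\int{\cal P}_{\alpha\beta}\,d\mu .
\]
Unitarity of $U$ and the Schwarz inequality give $\sum_j|A_j|\le1$. So
(\ref{count}), (\ref{duh}) and the triangle inequality imply
\begin{equation}\label{cov}
\bigg|\sqrt{N_\beta}-\Big(\int{\cal P}_{\alpha\beta}\,d\mu\Big)^{1/2}\bigg|
\le\int_0^{m^2}\|R_M\|\,dM .
\end{equation}
No preferred frame has been used so far, and assumption (c) has not been
needed.

The last step bounds $R_M$ for all detectors at once. At fixed $X$ and $k$,
the amplitude (\ref{amp}) is $h(X)$ times the vector on the left of (\ref{S}),
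with $\phi(x)=e^{ik\cdot x}\nu(x-X)$ and
\[
\nu(x)=\int dE\,d^2p_\perp\,\frac{G}{2p_z}\,e^{-ip\cdot x},\qquad
p_z=\sqrt{E^2-p_\perp^2-M}.
\]
Apply (\ref{S}), replace $|h|$ by $H(Z)$, and integrate over $X^0$ and
$X_\perp$ by Parseval's identity. This gives
\begin{equation}\label{b1}
\|\Psi_M\|^2\le N_*,\qquad
\sum_\lambda\|\Psi_M[h,G_\lambda]\|^2\le\ell^2N_* .
\end{equation}
At fixed $E$ and $p_\perp$ we have
$\partial_M=-(2p_z)^{-1}\partial/\partial p_z$. For any constant $\xi_0$, the
operator $\partial_M+i\xi_0$ acting on $\nu(x-X)$ therefore replaces $G$ by
\[
-i\Big(\frac{z-Z}{2p_z}-\xi_0\Big)G
-\frac1{2p_z}\Big(\frac{\partial G}{\partial p_z}-\frac{G}{p_z}\Big).
\]
Parseval's identity still applies at fixed $z-Z$, and yields
\begin{equation}\label{b2}
\|(\partial_M+i\xi_0)\Psi_M\|\le\sigma\sqrt{N_*},\qquad
\sigma=\sigma_0+\frac{\ell'+1/p_1}{2p_1}.
\end{equation}
Here $\sigma_0^2$ is the mean, with weight $wH^2$, of
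$\max_p\,[(z-Z)/2p_z-\xi_0]^2$, the maximum being over the support of $G$. For
$\xi_0=0$ we have $\sigma_0\le L/2p_1$. Replacing $h$ by $\partial_\lambda h$
and summing over $\lambda$ in quadrature multiplies the bound (\ref{b2}) by
$1/D$. All three amplitudes in (\ref{R}) are supported in ${\cal K}$, so
\begin{equation}\label{b3}
\|R_M\|\le\left[\frac{\Lambda\,(L+\ell'+1/p_1)}{p_1D}
+\Lambda\ell+\Lambda'\right]\sqrt{N_*}=\frac{\eta}{m^2}\sqrt{N_*}.
\end{equation}
Inserting this in (\ref{cov}) proves (\ref{main}).

The same estimates identify $\mu$. The definition of $R_M$ at $M=0$ gives
$(\Xi-\xi_0)\Psi_0=i(\partial_M+i\xi_0)\Psi_M|_{M=0}-iR_0$. Hence
\begin{equation}\label{spread}
\int(\xi-\xi_0)^2\,d\mu\le\big(\sigma+\eta/m^2\big)^2N_* .
\end{equation}
Since $(z-Z)/p_z$ is the path length divided by the momentum, $\mu$ is
concentrated at $L/2E$ for a small detector, a thin source and a narrow energy
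band. If the final states record which of many small cells was struck, $\mu$ is
the sum of the measures of the cells, because $\Xi$ does not act on the target.
This is the usual weighting of each event by its own oscillation probability.
Within the stated errors, no decoherence time or other property of the detector
can change the oscillation length.

Lipkin's approximation is the case in which $\mu$ is replaced by a single
point. Using (\ref{b2}) in the argument leading to (\ref{cov}), with the number
$\xi_0$ in place of $\Xi$, gives
\begin{equation}\label{lip}
\Big|\sqrt{N_\beta}-\sqrt{{\cal P}_{\alpha\beta}(\xi_0)N_0}\,\Big|
\le m^2\sigma\sqrt{N_*}.
\end{equation}
This needs no smoothness of $h$, and $m^2\sigma$ plays the part of
$\delta p\,\delta x$. Equation (\ref{main}) shows that the dependence on the
size of the detector, to all orders in $\delta p\,\delta x$, is classical
averaging.

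For an order of magnitude take reactor neutrinos with $E\ge2$~MeV and
$k^0\le10$~MeV. In the lepton rest frame $|v|=m_\beta/2\sqrt\Gamma$, so in the
laboratory $|v|\le k^0/\sqrt\Gamma$. For small $b$,
$\sqrt\Gamma\simeq p\cdot k\gtrsim Em_e^2/2k^0$. Even the worst lepton
direction thus gives $\Lambda\lesssim4\times10^{-4}\,{\rm eV}^{-1}$, and
$\Lambda'$ is negligible. With $\ell,\ell'\sim1$~nm, $L=50$~km and $D=1$~m,
\[
\eta\sim10^{-5}\,(m/{\rm eV})^2 .
\]
For comparison, protons spread over 10~m have
$\delta p\,\delta x\simeq6\,\Delta m^2/{\rm eV}^2$ at 4~MeV.

The reference count $N_*$ can greatly exceed $N_0$, for instance when the
response is sharply peaked. Any smooth nonvanishing factor $g(q)$ describing
the peak may, however, be moved from $F$ into $G$. This merely multiplies
$G_\lambda$ by $g$, so the derivative of $g$ enters only through $\ell'$, which
is added to the macroscopic length $L$.

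There is also a bound relative to $N_0$. Suppose
$\|R_M\|\le\kappa\|\Psi_M\|$ for $0\le M\le m^2$. Since
$\partial_M\|\Psi_M\|^2=2\,{\rm Re}\langle\Psi_M,R_M\rangle$, the ratio
$\|\Psi_M\|/\sqrt{N_0}$ lies between $e^{-\kappa M}$ and $e^{\kappa M}$. Then
(\ref{cov}) gives
\begin{equation}\label{rel}
\bigg|\sqrt{N_\beta}-\Big(\int{\cal P}_{\alpha\beta}\,d\mu\Big)^{1/2}\bigg|
\le\big(e^{\kappa m^2}-1\big)\sqrt{N_0}.
\end{equation}
This function of $\kappa m^2$ cannot be improved. Multiply $c(p)$ by
$e^{\kappa_1p^2}$. Then $\Psi_M$ becomes $e^{\kappa_1M}\Psi_M$ and $R_M$
becomes $e^{\kappa_1M}(R_M+\kappa_1\Psi_M)$, so $\kappa$ may be replaced by
$\kappa+\kappa_1$. For one unmixed neutrino of mass $m$, ${\cal P}=1$ and the
left side of (\ref{rel}) is at least
$(e^{(\kappa_1-\kappa)m^2}-1)\sqrt{N_0}$, for any $\mu$ of weight $N_0$. The
two sides agree in the limit $\kappa_1\to\infty$ at fixed $\kappa_1m^2$.

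Time measurements on the target need no separate treatment, since $J$ may be
gated and $K$ may include the reading of a clock. Nor must the packets of the
different mass eigenstates still overlap. For $\Lambda\sim1/E$ the last term of
(\ref{eta}) compares their separation, about $m^2L/2E^2$, with the scale $D$ of
the whole source and not with the length of one packet. Variation of the
flavor output across the energy range of a packet is already contained in the
average over $\mu$. The bound becomes empty when the separation exceeds the
duration of a burst, where timing can indeed identify the mass. The cutoff on
$\hat h$ is only a convenience. A general $h$ can be split into a part obeying
(b), which defines $\mu$, and a remainder. By linearity and (\ref{b1}), the
remainder adds the square root of its own $N_*$ to the error.

The question left open concerns the source and the outgoing lepton. The bound
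is not small if a single emitter radiates coherently over an oscillation
length, or if a spectral line or a lepton cut is as sharp as $\delta p$. The
example after (\ref{rel}) shows that some smoothness condition of this kind is
unavoidable. Matter effects, rescattering of the charged lepton and cuts on its
position are not treated here.

\section*{Acknowledgments}

The variable $\xi$ is Schwinger's proper time~\cite{Schwinger}. Building a
self-adjoint operator from a vector field that crosses the mass shells is
borrowed from the conjugate operator method of scattering theory~\cite{Mourre}.
The incoherent sum over a space-time density of emitters follows
Refs.~\cite{Naumov,DMS}.

\begin{thebibliography}{99}
\bibitem{Lipkin} H.~J. Lipkin, \emph{Quantum mechanics of neutrino detectors
determine coherence and phases in oscillation experiments}, hep-ph/0312292.
\bibitem{Lipkin2} H.~J. Lipkin, Phys. Lett. B {\bf 579}, 355 (2004),
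hep-ph/0304187.
\bibitem{Kayser} B. Kayser, Phys. Rev. D {\bf 24}, 110 (1981).
\bibitem{Stodolsky} L. Stodolsky, Phys. Rev. D {\bf 58}, 036006 (1998).
\bibitem{GS} W. Grimus and P. Stockinger, Phys. Rev. D {\bf 54}, 3414 (1996).
\bibitem{Beuthe} M. Beuthe, Phys. Rep. {\bf 375}, 105 (2003).
\bibitem{AK} E.~Kh. Akhmedov and J. Kopp, JHEP {\bf 04}, 008 (2010).
\bibitem{Naumov} D.~V. Naumov and V.~A. Naumov, arXiv:1008.0306.
\bibitem{KNW} K. Kiers, S. Nussinov and N. Weiss, Phys. Rev. D {\bf 53}, 537
(1996).
\bibitem{Ohlsson} T. Ohlsson, Phys. Lett. B {\bf 502}, 159 (2001).
\bibitem{AS} E. Akhmedov and A.~Yu. Smirnov, arXiv:2208.03736.
\bibitem{CLR} T. Cheng, M. Lindner and W. Rodejohann, arXiv:2204.10696.
\bibitem{KS} R. Krueger and T. Schwetz, arXiv:2303.15524.
\bibitem{DMS} I. Dobrev, K. Melnikov and T. Schwetz, arXiv:2504.10600.
\bibitem{Savvidou} C. Anastopoulos and N. Savvidou, arXiv:1205.2781.
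\bibitem{Schwinger} J. Schwinger, Phys. Rev. {\bf 82}, 664 (1951).
\bibitem{Mourre} E. Mourre, Commun. Math. Phys. {\bf 78}, 391 (1981).
\end{thebibliography}

\end{document}
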